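\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr A}
\newcommand{\sL}{\mathscr L}
\newcommand{\sU}{\mathscr U}
\newcommand{\sV}{\mathscr V}
\newcommand{\grM}{\mathfrak M}
\newcommand{\grN}{\mathfrak N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Smooth Weyl sums]{A short route to major arc estimates for smooth Weyl sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the pointwise and mean value estimates of Br\"udern and Wooley for smooth Weyl sums of degree $k$ on major arcs. The argument squares their saving in the denominator, and in consequence yields bounds of the expected size for major arc moments of every order exceeding $k+1$.
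\end{abstract}

\maketitle

\section{Introduction}
Smooth Weyl sums have been central to work on Waring's problem since Vaughan's paper \cite{Vau1989}, but on wide major arcs they are harder to control than their classical counterparts. Br\"udern and Wooley \cite[Theorems 1.1 and 1.3]{BW} addressed this difficulty with a pointwise estimate and a mean value estimate, and the latter is used by Chow and Dietmann \cite{CD} in their proof that $G(k)\ll k$. The purpose of this note is to prove both theorems, in stronger forms, from a single bilinear inequality.

We adopt the notation of \cite{BW}. Fix an integer $k\ge 2$ and a real number $\nu>1$, write $e(z)={\rm e}^{2\pi{\rm i}z}$, and let $p$ always be a prime. For $P>0$ and $R\ge 2$, let $\sA(P,R)$ be the set of natural numbers up to $P$ with no prime factor exceeding $R$, and let $\sA_\nu(P,R)$ consist of those that exceed $P/\nu$. The sums of interest are
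\[
g(\alpha;P,R)=\sum_{x\in\sA(P,R)}e(\alpha x^k)\quad\text{and}\quad
g_\nu(\alpha;P,R)=\sum_{x\in\sA_\nu(P,R)}e(\alpha x^k).
\]
Let $\kappa$ be the multiplicative function given, for $i\ge 0$, by
\[
\kappa(p^{ik+1})=kp^{-i-1/2}\quad\text{and}\quad \kappa(p^{ik+j})=p^{-i-1}\quad(2\le j\le k).
\]
Directly from the definition, one has $\kappa(q)\ll 1$, and $\kappa(q)\ll q^{-1/k}$ when $k\ge 3$. Given $\alpha\in\mathbb R$ and coprime numbers $a\in\mathbb Z$ and $q\in\mathbb N$, we put
\begin{equation}\label{1.1}
\begin{gathered}
\beta=\alpha-a/q,\qquad Z=1+P^k|\beta|,\qquad H=qZ,\\
\sL=\log(1+Z),\qquad E=P^{3/4}R^{1/2}\sL^{1/4}H^{1/8}.
\end{gathered}
\end{equation}
Our first theorem is proved in \S2.

\begin{theorem}\label{t1}
Suppose that $P>0$, $R\ge 2$, $\alpha\in\mathbb R$ and $(a,q)=1$. Then
\[
g_\nu(\alpha;P,R)\ll q^\eps\kappa(q)P(\log R)\sL^{1/2}Z^{-1/2}+q^\eps E.
\]
Furthermore, one has
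\begin{align*}
g(\alpha;P,R)&\ll q^\eps\kappa(q)P(\log R)Z^{-1/k}+q^\eps E&&(k\ge 3),\\
g(\alpha;P,R)&\ll q^\eps\kappa(q)P(\log R)\sL^{3/2}Z^{-1/2}+q^\eps E&&(k=2).
\end{align*}
\end{theorem}

Write $L=\log P$ and $L_2=\log\log(3R)$. Then \cite[Theorem 1.1]{BW} asserts these three bounds for $2\le R\le P$, with $\kappa(q)^{1/2}LL_2^{1/2}$ in place of $\kappa(q)\log R$, and with $(LL_2)^{1/4}$ in place of the factor $\sL^{1/4}$ in $E$. That assertion is trivial when $H>P^2$. Otherwise $\sL\ll L$, and it follows from Theorem \ref{t1} because $\kappa(q)\ll 1$ and $L_2\gg 1$.

In \S3 we insert two textbook counting estimates into the same proof, and the factor $\log R$ disappears.

\begin{theorem}\label{t2}
Under the hypotheses of Theorem \ref{t1}, one has
\[
g_\nu(\alpha;P,R)\ll q^\eps\kappa(q)P\sL Z^{-1/2}+q^\eps E,
\]
and when $k\ge 3$ one has
\[
g(\alpha;P,R)\ll q^\eps\kappa(q)PZ^{-1/k}+q^\eps E.
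\]
\end{theorem}

Mean values now follow by integration, as we show in \S4. For $Q>0$, let $\grM(Q)$ be the set of $\alpha\in[0,1)$ for which $|q\alpha-a|\le QP^{-k}$ for some coprime integers $a$ and $q$ with $0\le a\le q\le Q$.

\begin{theorem}\label{t3}
Let $k\ge 3$, and let $s$, $\omega$ and $\omega'$ be real numbers with
\[
s\ge k+1,\qquad 0<\omega<\frac{2s}{s+16}\qquad\text{and}\qquad 0<\omega'<\frac{2k}{k+4}.
\]
Put $\Omega=\min\{\omega,\omega'\}$. Then there exists $\eta>0$ such that the following estimates hold for $2\le R\le P^\eta$. First, one has
\begin{equation}\label{1.2}
\int_{\grM(P^\omega)}|g(\alpha;P,R)|^s\dd\alpha\ll P^{s-k+\eps},
\end{equation}
and here $\eps$ may be omitted if $s>k+1$. Secondly, when $u>s$, $\tau<(u-s)/(2k)$ and $1\le Q\le P^\Omega$, one has
\begin{equation}\label{1.3}
\int_{\grM(P^\Omega)\setminus\grM(Q)}|g(\alpha;P,R)|^u\dd\alpha\ll P^{u-k}Q^{-\tau}.
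\end{equation}
\end{theorem}

One recovers \cite[Theorem 1.3]{BW} by taking $s=2t+4$, with $t\ge\lfloor k/2\rfloor$ an integer. Indeed, in this case $s\ge k+3$ and $2s/(s+16)=(2t+4)/(t+10)$.

Our argument opens in the same way as those of Vaughan and Wooley \cite[\S7]{VW1991} and of \cite{BW}. We factor the smooth numbers as in \cite[Lemma 10.1]{Vau1989}, apply Cauchy's inequality, and approximate the classical Weyl sums that arise. In \cite{BW} the resulting main terms are bounded one at a time. This calls for an analysis of sums of $\kappa(q/(q,u_1^k-u_2^k))$, partly imported from \cite{VW1991}, and leads to the factor $\kappa(q)^{1/2}$. The mean value theorem then needs two further arguments. One is a pruning lemma. The other, \cite[Theorem 1.2]{BW}, handles $q\le(\log P)^A$ through the distribution of smooth numbers in arithmetic progressions.

We instead make the variables coprime to $q$ at the outset, and keep the main terms together. They then form a mean square over the residues $ar^k$ modulo $q$. By positivity this extends to all residues at a cost $q^\eps$, and orthogonality does the rest. No complete exponential sum has to be estimated in the main term, and both further arguments become unnecessary. In particular, we neither use nor reprove \cite[Theorem 1.2]{BW}, which remains sharper than Theorem \ref{t2} on very narrow arcs. Apart from elementary prime number theory, we quote only \eqref{2.1} for Theorem \ref{t1}, and in addition \eqref{3.1} and \eqref{3.2} for the other two theorems. Both \eqref{2.1} and \eqref{3.1} are also used in \cite{BW}.

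The devices that we add have precedents. The saving $q^{-1/2}$ in bilinear forms goes back to Vinogradov. Drappeau and Shparlinski \cite[Theorem 1.3]{DS} use it for $k$-th powers to show, for prime $q$, that
\[
g(a/q;P,R)\ll P^{1+\eps}\bigl(q^{-1/2}+(R/P)^{1/4}+(q/P)^{1/2}\bigr),
\]
and for $k=1$ Harper \cite[Theorem 1]{Har} obtains a saving close to $H^{-1/2}$. Sorting by $(x,q)$ occurs in the proof of \cite[Lemma 8.5]{VW1991}. The fact that a unit has few $k$-th roots is combined with orthogonality in the large values estimate of \cite[\S3]{CD}. Finally, the use of a sieve after Cauchy's inequality to avoid logarithmic losses is an idea of Montgomery and Vaughan \cite{MV1977}.

Statements involving $\eps$ are claimed for every $\eps>0$, and the value of $\eps$ may change from line to line. Implicit constants may depend on $k$, $\nu$ and $\eps$, and in mean value estimates also on the fixed exponents. We write $|\sU|$ for the cardinality of a set $\sU$.

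\section{An estimate of major arc type}
In this section we prove Theorem \ref{t1}, keeping the notation \eqref{1.1} throughout. We start from the classical approximation \cite[Theorem 4.1]{Vau1997}. For $b\in\mathbb Z$, $q\in\mathbb N$, $\gamma\in\mathbb R$ and $X>0$, one has
\begin{equation}\label{2.1}
\sum_{1\le v\le X}e\Bigl(\Bigl(\frac bq+\gamma\Bigr)v^k\Bigr)
=\frac1q\sum_{r=1}^q e\Bigl(\frac{br^k}{q}\Bigr)\int_0^X e(\gamma t^k)\dd t
+O\bigl(q^{1/2+\eps}(1+X^k|\gamma|)^{1/2}\bigr).
\end{equation}
The customary hypothesis $(b,q)=1$ is not needed, since the main term is unchanged when $b/q$ is put in lowest terms.

\begin{lemma}\label{l21}
The formula \eqref{2.1} remains valid when both $v$ and $r$ are restricted to be coprime to $q$.
\end{lemma}

\begin{proof}
For $d\mid q$, apply \eqref{2.1} with $(bd^{k-1},q/d,\gamma d^k,X/d)$ in place of $(b,q,\gamma,X)$. After a change of variable in the integral, this gives \eqref{2.1} with both $v$ and $r$ restricted to multiples of $d$. Now multiply by $\mu(d)$ and sum over $d\mid q$.
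\end{proof}

The next lemma is the bilinear inequality on which everything rests.

\begin{lemma}\label{l22}
Let $U$ and $V$ be positive numbers with $UV=P$, and let $\sU\subseteq(U,2U]$ and $\sV\subseteq[1,V]$ be sets of integers coprime to $q$. Suppose that each interval of length $U/Z$ contains at most $N$ elements of $\sU$ from any one residue class modulo $q$. Then the sum
\[
B=\sum_{\substack{u\in\sU,\ v\in\sV\\ P/\nu<uv\le P}}e(\alpha(uv)^k)
\]
satisfies
\begin{equation}\label{2.2}
|B|^2\ll q^\eps|\sU||\sV|\bigl(NV\sL+|\sU|H^{1/2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $c\in\mathbb Z$ and $t>0$, put
\[
F(c,t)=\sum_{\substack{u\in\sU\\ P/\nu<ut\le P}}e\bigl((c/q+\beta t^k)u^k\bigr).
\]
Given $u_1,u_2\in\sU$, write $h=u_1^k-u_2^k$, and let $I$ be the set of $t$ with $P/\nu<u_it\le P$ for $i=1,2$. This is a subinterval, possibly empty, of $(V/(2\nu),V]$. By Cauchy's inequality,
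\[
|B|^2\le|\sV|\sum_{\substack{v\ge 1\\ (v,q)=1}}|F(av^k,v)|^2
=|\sV|\sum_{u_1,u_2\in\sU}\sum_{\substack{v\in I\\ (v,q)=1}}e(\alpha hv^k).
\]
Apply Lemma \ref{l21} at the two endpoints of $I$, with $b=ah$ and $\gamma=\beta h$. Since $V^k|h|\ll P^k$, each error term is $O(q^\eps H^{1/2})$. The main terms reassemble into a mean square, and we obtain
\begin{equation}\label{2.3}
|B|^2\ll|\sV|\bigl(S+q^\eps|\sU|^2H^{1/2}\bigr),\quad\text{where}\quad
S=\frac1q\sum_{\substack{r=1\\ (r,q)=1}}^q\int_0^\infty|F(ar^k,t)|^2\dd t.
\end{equation}

The group of units modulo a prime power is a product of at most two cyclic groups, so a unit modulo $q$ has $O(q^\eps)$ $k$-th roots. Each residue $c$ therefore occurs $O(q^\eps)$ times as $ar^k$. By positivity, followed by orthogonality,
\[
S\ll q^{\eps-1}\sum_{c=1}^q\int_0^\infty|F(c,t)|^2\dd t
=q^\eps\sum_{\substack{u_1,u_2\in\sU\\ q\mid h}}\int_I e(\beta ht^k)\dd t.
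\]
We have $|h|\ge U^{k-1}|u_1-u_2|$ and $|u_1-u_2|\le U$. Hence the trivial estimate and an integration by parts give
\[
\int_I e(\beta ht^k)\dd t\ll\frac{V}{1+V^k|\beta h|}\ll\frac{V}{1+Z|u_1-u_2|/U}.
\]
For fixed $u_1$, the condition $q\mid h$ confines $u_2$ to $O(q^\eps)$ classes modulo $q$. For each integer $j\ge 0$, each class contains at most $2N$ elements $u_2$ with $j\le Z|u_1-u_2|/U<j+1$. Thus
\[
S\ll q^\eps|\sU|NV\sum_{0\le j\le Z}(1+j)^{-1}\ll q^\eps|\sU|NV\sL,
\]
and \eqref{2.2} follows from \eqref{2.3}.
\end{proof}

We now apply this inequality to smooth numbers coprime to $q$.

\begin{lemma}\label{l23}
Let $m$ be a positive multiple of $q$, and put
\[
G=\sum_{\substack{x\in\sA_\nu(P,R)\\ (x,m)=1}}e(\alpha x^k).
\]
Then, uniformly in $m$, one has $G\ll q^\eps P(\log R)\sL^{1/2}H^{-1/2}+q^\eps E$.
\end{lemma}

\begin{proof}
Put $M=(P\sL)^{1/2}H^{-1/4}$, so that
\begin{equation}\label{2.4}
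E=P(\sL R/M)^{1/2}=(PMR)^{1/2}H^{1/4}.
\end{equation}
If $M<R$, then $|G|\le P\ll E$. Since $\sL\le Z^{1/2}$, we may therefore assume that
\begin{equation}\label{2.5}
2\le R\le M\le P^{1/2}.
\end{equation}
The terms with $x\le M$ contribute $O(E)$. When $x>M$, multiply together the prime factors of $x$ in non-increasing order until the product $u$ first exceeds $M$. This gives the unique factorisation $x=uv$ in which, with $p$ the least prime factor of $u$, one has $M<u\le Mp$ and no prime factor of $v$ exceeds $p$.

For each $p\le R$, let $U$ run over the $O(\log p)$ numbers $2^jM$ with $1\le 2^j<p$, and put $V=P/U$. Let $\sU$ be the set of $u\in\sA(Mp,R)\cap(U,2U]$ that are coprime to $m$ and have least prime factor $p$. Let $\sV$ be the set of $v\in\sA(V,p)$ coprime to $m$. If $B(p,U)$ denotes the corresponding sum in Lemma \ref{l22}, then
\begin{equation}\label{2.6}
G=\sum_{p\le R}\sum_U B(p,U)+O(E).
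\end{equation}
The elements of $\sU$ are multiples of $p$ coprime to $q$, so any two that are congruent modulo $q$ are congruent modulo $pq$. Hence we may use \eqref{2.2} with
\begin{equation}\label{2.7}
|\sU|\le 2U/p,\qquad|\sV|\le V,\qquad N=1+U/(pH).
\end{equation}
This gives
\[
|B(p,U)|^2\ll q^\eps\Bigl(\frac{P^2\sL}{p^2H}+\frac{P^2\sL}{pU}+\frac{PUH^{1/2}}{p^2}\Bigr),
\]
and so, by \eqref{2.4},
\begin{equation}\label{2.8}
B(p,U)\ll\frac{q^\eps P\sL^{1/2}}{pH^{1/2}}
+\frac{q^\eps E}{(pR)^{1/2}}\biggl(\Bigl(\frac MU\Bigr)^{1/2}+\Bigl(\frac U{Mp}\Bigr)^{1/2}\biggr).
\end{equation}
The sum over $U$ of the last bracket is $O(1)$. The lemma now follows from \eqref{2.6}, because $\sum_{p\le R}(\log p)/p\ll\log R$ and $\sum_{p\le R}p^{-1/2}\ll R^{1/2}$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{t1}]
On sorting the summands according to the value of $d=(x,q)$, we find that
\[
g_\nu(\alpha;P,R)=\sum_{\substack{d\mid q\\ d\in\sA(P,R)}}\ \sum_{\substack{y\in\sA_\nu(P/d,R)\\ (y,q/d)=1}}e(\alpha d^ky^k).
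\]
In lowest terms, $ad^k/q$ has denominator $r=q/(q,d^k)$, and this divides $q/d$. Also, the replacement of $(\alpha,a/q,P)$ by $(\alpha d^k,ad^k/q,P/d)$ leaves $Z$ and $\sL$ unchanged and does not increase $E$. By Lemma \ref{l23}, the inner sum is therefore
\[
\ll q^\eps d^{-1}r^{-1/2}P(\log R)\sL^{1/2}Z^{-1/2}+q^\eps E.
\]
We claim that $d^{-1}r^{-1/2}\le\kappa(q)$. Let $p^{ik+j}$, with $1\le j\le k$, and $p^l$ be the exact powers of $p$ dividing $q$ and $d$ respectively. When $l>i$, the exponent of $p$ in $dr^{1/2}$ is at least $i+1$. When $l\le i$, it equals $l+\frac12((i-l)k+j)\ge i+j/2$. The claim follows, and since $q$ has $O(q^\eps)$ divisors, so does the bound for $g_\nu$.

Next, we apply this bound to each term of the decomposition
\[
g(\alpha;P,R)=\sum_{j\ge 0}g_2(\alpha;2^{-j}P,R).
\]
Here $Z$ is replaced by $Z_j=1+2^{-jk}P^k|\beta|$, and $\max\{1,2^{-jk}Z\}\le Z_j\le Z$. The secondary terms thus sum to $O(q^\eps E)$. For the principal terms, we note that
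\begin{equation}\label{2.9}
\sum_{j\ge 0}2^{-j}Z_j^{-\lambda}
\le Z^{-\lambda}\sum_{1\le 2^{jk}\le Z}2^{j(k\lambda-1)}+\sum_{2^{jk}>Z}2^{-j}
\ll\begin{cases}Z^{-1/k}&(\lambda>1/k),\\ \sL Z^{-1/k}&(\lambda=1/k).\end{cases}
\end{equation}
When $k\ge 3$, we use $\log(1+Z_j)\ll Z_j^{1/10}$ and take $\lambda=2/5$. When $k=2$, we use $\log(1+Z_j)\le\sL$ and take $\lambda=1/2$. This gives the two bounds for $g$.
\end{proof}

\section{Removing the logarithm}
The factor $\log R$ arose because the counts \eqref{2.7} ignore that $u$ has no prime factor below $p$, and that $v$ has none above $p$. Two standard estimates take account of this. The first is \cite[Chapter III.5, Theorem 1]{Ten}, which states that
\begin{equation}\label{3.1}
|\sA(V,p)|\ll V\exp\Bigl(-\frac{\log V}{2\log p}\Bigr)
\end{equation}
for $V\ge p$. This bound is trivially true for $1\le V<p$ as well. The second is the upper bound sieve (see \cite[Theorem 3.8]{MV2007}, combined with Mertens' formula). If $(b,q)=1$, $2\le z\le(y/q)^{1/2}$, and $J$ is an interval of length $y$, then
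\begin{equation}\label{3.2}
\bigl|\{n\in J:\ n\equiv b\ ({\rm mod}\ q),\ \text{$n$ has no prime factor $\le z$}\}\bigr|\ll\frac{y}{\phi(q)\log z},
\end{equation}
where $\phi$ is Euler's function.

\begin{lemma}\label{l31}
The sum $G$ of Lemma \ref{l23} satisfies $G\ll q^\eps P\sL H^{-1/2}+q^\eps E$.
\end{lemma}

\begin{proof}
As before, we may assume \eqref{2.5} and use \eqref{2.6}. Fix $p$ and $U$ with $\sU$ non-empty, and put $W=U/p$. We show that
\begin{equation}\label{3.3}
|\sU|\ll\frac W{\log p},\qquad|\sV|\ll V\Bigl(\frac{\log p}{\log P}\Bigr)^2,\qquad N\ll 1+\frac{q^\eps\sL W}{H\log p},
\end{equation}
where $N$ now takes the least value permitted in Lemma \ref{l22}.

Since $V\ge P/(Mp)\ge P^{1/2}/p\ge 1$, the estimate \eqref{3.1} gives $|\sV|\ll V\exp(-\log P/(4\log p))$, and the second bound follows.

Each $u\in\sU$ has the form $pw$, where $W<w\le 2W$ and $w$ has no prime factor below $p$. As $u>M\ge p$, we have $w>1$, whence $w\ge p$ and $W\ge p/2$. To bound $N$, we count such $w$ in a reduced class modulo $q$ and an interval of length $W/Z$. If $p\le 16H^2$, then $\log p\ll q^\eps\sL$, and the trivial bound $1+W/H$ suffices. Otherwise $W/H\ge p^{1/2}>4$, and \eqref{3.2} with $y=W/Z$ and $z=p^{1/4}$ gives $N\ll q^\eps W/(H\log p)$. This proves the third bound in \eqref{3.3}. The same count, with $q$ and $Z$ both replaced by $1$, gives $|\sU|\ll 1+W/\log p\ll W/\log p$, which is the first.

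Now substitute the new bound for $N$ into \eqref{2.2}. By \eqref{3.3}, its second summand contributes
\[
\ll q^\eps\frac W{\log p}\cdot V\Bigl(\frac{\log p}{\log P}\Bigr)^2\cdot\frac{\sL W}{H\log p}\cdot V\sL
=\frac{q^\eps P^2\sL^2}{p^2H(\log P)^2}.
\]
The remaining terms are estimated as before. Thus \eqref{2.8} holds with its first term multiplied by $\sL^{1/2}/\log P$. Since $\log R\le\log P$, summation over $U$ and $p$ completes the proof.
\end{proof}

\begin{proof}[The proof of Theorem \ref{t2}]
Follow the proof of Theorem \ref{t1}, using Lemma \ref{l31} in place of Lemma \ref{l23}. This replaces $(\log R)\sL^{1/2}$ by $\sL$ in the bound for $g_\nu$. When $k\ge 3$, the bound for $g$ again follows from \eqref{2.9}, because $Z_j^{-1/2}\log(1+Z_j)\ll Z_j^{-2/5}$.
\end{proof}

\section{Moments over major arcs}
It remains to integrate the estimate of Theorem \ref{t2}. We abbreviate $g(\alpha;P,R)$ to $g(\alpha)$, and write
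\[
\grN(Y)=\grM(Y)\setminus\grM(Y/2)\quad\text{and}\quad\Delta(Y)=(YR^4P^{-2})^{1/8}.
\]

\begin{lemma}\label{l41}
Suppose that $k\ge 3$, $u\ge k+1$ and $Y\ge 1$. Then
\[
\int_{\grN(Y)}|g(\alpha)|^u\dd\alpha\ll P^{u-k}Y^\eps\bigl(Y^{-(u-k-1)/k}+Y^2\Delta(Y)^u\bigr).
\]
\end{lemma}

\begin{proof}
Let $\alpha\in\grN(Y)$, and take $a$ and $q$ as in the definition of $\grM(Y)$. Then $Y/2<H\le 2Y$. Hence $\kappa(q)Z^{-1/k}\ll Y^{-1/k}$ and $E\ll Y^\eps P\Delta(Y)$, and Theorem \ref{t2} gives
\[
|g(\alpha)|^u\ll P^uY^\eps\bigl(Y^{-(u-k-1)/k}\kappa(q)^{k+1}Z^{-1-1/k}+\Delta(Y)^u\bigr).
\]
The measure of $\grN(Y)$ is $O(Y^2P^{-k})$, and the integral of $Z^{-1-1/k}$ over $\beta\in\mathbb R$ is $O(P^{-k})$. It therefore suffices to show that $\sum_{q\le Y}q\kappa(q)^{k+1}\ll Y^\eps$. Since $k\ge 3$, the definition of $\kappa$ gives
\[
p^{ik+j}\kappa(p^{ik+j})^{k+1}\le k^{k+1}p^{-i-1}\qquad(i\ge 0,\ 1\le j\le k).
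\]
The sum in question is thus at most $\prod_{p\le Y}(1+2k^{k+2}/p)\ll Y^\eps$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{t3}]
We have
\[
Y^2\Delta(Y)^s=Y^{(s+16)/8}R^{s/2}P^{-s/4}\quad\text{and}\quad
Y^{4/k}\Delta(Y)^8=Y^{(k+4)/k}R^4P^{-2}.
\]
By the hypotheses on $\omega$ and $\omega'$, we can therefore choose positive numbers $\eta$ and $\delta$ so that, for $2\le R\le P^\eta$,
\begin{equation}\label{4.1}
Y^2\Delta(Y)^s\le P^{-\delta}\quad(Y\le P^\omega)\qquad\text{and}\qquad
\Delta(Y)\le Y^{-1/(2k)}\quad(Y\le P^{\omega'}).
\end{equation}

The set $\grM(Y)$ is empty for $Y<1$, so $\grM(P^\omega)$ is the union of the sets $\grN(Y)$ with $Y=2^{-j}P^\omega\ge 1$ and $j\ge 0$. By Lemma \ref{l41} and \eqref{4.1},
\[
\int_{\grM(P^\omega)}|g(\alpha)|^s\dd\alpha\ll P^{s-k}\sum_Y Y^\eps\bigl(Y^{-(s-k-1)/k}+P^{-\delta}\bigr).
\]
The last sum is $O(P^\eps)$, and it is $O(1)$ when $s>k+1$ and $\eps$ is small. This proves \eqref{1.2} and the assertion following it.

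When $u>s$ and $1\le Y\le P^\Omega$, both bounds in \eqref{4.1} apply. Since $(u-k-1)/k\ge(u-s)/(2k)$, Lemma \ref{l41} yields
\[
\int_{\grN(Y)}|g(\alpha)|^u\dd\alpha\ll P^{u-k}Y^{\eps-(u-s)/(2k)}.
\]
The sets $\grN(Y)$ with $Y=2^{-j}P^\Omega>Q$ and $j\ge 0$ cover $\grM(P^\Omega)\setminus\grM(Q)$. On taking $\eps$ small and summing over these $Y$, we obtain \eqref{1.3}.
\end{proof}

\end{document}
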